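# Linear Logic, Recursive Session Types, and Termination: The Limits of Proofs as Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

Processes typed by linear logic are free of deadlock and divergence, and their typing derivations admit cut elimination. Recursive session types can destroy this correspondence: Montesi and Peressotti showed that one type equation lets their calculus πLL type a divergent process and prove the empty sequent. The classical remedies are to allow only positive recursion, or to give up unrestricted servers.

We determine exactly which recursive types preserve the correspondence, for second-order classical linear logic with unrestricted exponentials. Given finitely many type equations, all well-typed processes terminate if and only if *no cycle of the equations both reverses polarity and passes under an exponential*. The same condition characterises termination of cut elimination, and it can be checked in linear time.

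The proof uses neither reducibility candidates nor a decreasing measure. It interprets types as three-valued predicates on the events of a single run, and shows that an infinite run makes the type equations paradoxical. The same argument proves productivity for recursive processes that combine polymorphism, servers, coinduction, and negative recursive types.

## 1 Introduction

> "Imagine an infinite sequence of sentences S₁, S₂, S₃, …, each to the effect that every subsequent sentence is untrue."
>
> — Stephen Yablo [1993]

**Background.** The Proofs as Processes programme seeks a Curry–Howard foundation for concurrency [Abramsky 1994]. Propositions of linear logic are session types, and cut reduction is communication [Caires and Pfenning 2010; Wadler 2014]. The calculus πLL of Montesi and Peressotti [2021] equips this correspondence with labelled transitions, session fidelity, and polymorphism.

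Realistic protocols are recursive. Montesi and Peressotti therefore add type equations to πLL, and observe that T := !(⊥ ⅋ T^⊥) types a divergent process in the empty environment. The resulting system is no longer a consistent logic. This raises a basic question: *which recursive session types can be regarded as propositions?*

For the λ-calculus, Mendler [1991] gave the answer: a set of type equations preserves normalisation of System F exactly when its recursion is positive. Logical accounts of recursive sessions adopt positivity too [Toninho et al. 2014; Lindley and Morris 2016]. Yet negative recursion is natural for sessions. It appears whenever a participant is introduced to another participant of its own kind.

Negative recursion is also known to be harmless when there are no exponentials, because reduction then makes proofs smaller [Grishin 1982; Girard 1992]. Neither termination argument covers the combination. Reducibility needs a monotone equation, and the size argument fails once polymorphic servers can generate processes of the recursive type.

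**This article.** We call a set of type equations *tame* if no cycle in it is both negative and exponential. Our contributions are as follows.

1. We prove that tameness is necessary and sufficient for termination of πLL, and for termination of cut elimination (Theorem 2.6). Only the equations are constrained. Processes may replicate values of any recursive type and instantiate quantifiers with it.
2. We introduce a method for proving termination. Given a run, a type assigns blame to each event. Typing is sound for this interpretation, and soundness rules out infinite runs whenever the type equations have a solution. Positive equations are solved by monotonicity. Negative ones are solved by compactness.
3. For tame equations we obtain consistency, readiness, and strong normalisation of communication under prefixes.
4. We prove that recursive processes satisfying a trace condition are productive over every tame signature (Theorem 5.2). This includes impredicative polymorphism.

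**Structure of the paper.** Section 2 presents the calculus and the main theorem. Section 3 develops the blame semantics and proves termination. Section 4 proves the converse and the logical consequences. Section 5 treats recursive processes. Section 6 discusses related work, and Section 7 concludes.

## 2 πLL with Recursive Types

### 2.1 Processes and Typing

**Types.** Let X range over type variables and T over type names. Types are given by

A, B ::= X ∣ X^⊥ ∣ T ∣ T^⊥ ∣ 1 ∣ ⊥ ∣ A⊗B ∣ A⅋B ∣ A⊕B ∣ A&B ∣ !A ∣ ?A ∣ ∃X.A ∣ ∀X.A.

Duality is defined by the usual De Morgan laws. A *literal* L is a type T or T^⊥.

A *signature* Σ is a finite set of equations T := E_T, one for each type name. Each E_T has no free type variables and is not a literal. For L = T^⊥ we put E_L = (E_T)^⊥. *Definitional equality* =_Σ is the least congruence that relates each L to E_L. Unfolding is confluent, so equal compound types have the same main connective and equal components.

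**Judgements.** An environment Γ assigns types to distinct names. A hyperenvironment 𝒢 = Γ₁ ∥ … ∥ Γₙ is a multiset of disjoint environments, and ∅ is the empty hyperenvironment. We write ?Γ for an environment whose types all have the form ?A. Processes and their typing rules are as follows.

| Rule | Premises | Conclusion |
|---|---|---|
| Mix₀ | | 0 ⊢ ∅ |
| Mix | P ⊢ 𝒢 and Q ⊢ ℋ | P ∥ Q ⊢ 𝒢 ∥ ℋ |
| Cut | P ⊢ 𝒢 ∥ Γ, x:A ∥ Δ, y:A^⊥ | (νxy)P ⊢ 𝒢 ∥ Γ, Δ |
| Ax | | x↔y ⊢ x:A^⊥, y:A |
| Conv | P ⊢ 𝒢 and 𝒢 =_Σ ℋ | P ⊢ ℋ |
| ⊗ | P ⊢ Γ, y:A ∥ Δ, z:B | x[y,z].P ⊢ Γ, Δ, x:A⊗B |
| ⅋ | P ⊢ Γ, y:A, z:B | x(y,z).P ⊢ Γ, x:A⅋B |
| 1 | P ⊢ ∅ | x[].P ⊢ x:1 |
| ⊥ | P ⊢ Γ | x().P ⊢ Γ, x:⊥ |
| ⊕ᵢ | P ⊢ Γ, y:Aᵢ | x.inᵢ[y].P ⊢ Γ, x:A₁⊕A₂ |
| & | Pᵢ ⊢ Γ, y:Aᵢ for i = 1, 2 | x.case(y){P₁;P₂} ⊢ Γ, x:A₁&A₂ |
| ∃ | P ⊢ Γ, y:A{B/X} | x[B,y].P ⊢ Γ, x:∃X.A |
| ∀ | P ⊢ Γ, y:A with X not free in Γ | x(X,y).P ⊢ Γ, x:∀X.A |
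| ! | P ⊢ ?Γ, y:A | !x(y).P ⊢ ?Γ, x:!A |
| ? | P ⊢ Γ, y:A | ?x[y].P ⊢ Γ, x:?A |
| W | P ⊢ Γ | ?x[].P ⊢ Γ, x:?A |
| C | P ⊢ Γ, y:?A, z:?A | ?x[y,z].P ⊢ Γ, x:?A |

In a prefix, x is the *subject*, and the bound names y and z are the *continuation names*. These are the rules of πLL with one notational change: we give a new name to the continuation of a session instead of reusing x.

### 2.2 Operational Semantics

We present the transitions of πLL modulo rearrangement of parallel compositions and restrictions. Names come in pairs of *peers* a and ā. A *thread* is a prefixed process or a link.

To *release* a process, split its unguarded parallel compositions, drop occurrences of 0, and replace the two names of each unguarded restriction by a fresh pair of peers. The result is a finite multiset of threads, which we identify with the process. A name that occurs in it is *free* if its peer does not occur.

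A prefixed thread *fires* by choosing fresh continuation names and releasing its continuation. A case chooses one branch, and a type input substitutes the received type. The firings of ?a[y].P and !a(y).P that release P are called *uses*.

Duplication and disposal instead create one continuation name h, which carries an acknowledgement. Let S = !a(y).Q have other free names z₁, …, zₙ. The following processes are released.

| Firing | Released process |
|---|---|
| client duplication ?a[y,z].P | h(y,z).P |
| server duplication of S | ?z₁[z₁′,z₁″] … ?zₙ[zₙ′,zₙ″].h[a′,a″].(S′ ∥ S″) |
| client disposal ?a[].P | h().P |
| server disposal of S | ?z₁[] … ?zₙ[].h[].0 |

Here S′ and S″ are copies of S on the primed and doubly primed names. There are three kinds of *steps*.

- **Synchronisation.** Threads with subjects a and ā fire in matching ways. Their corresponding continuation names are peers.
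- **Solo.** One thread fires alone. The peers of its continuation names do not occur.
- **Link.** A thread a↔b or b↔a, with b ≠ ā, is deleted. The substitution ā ↦ b, a ↦ b̄ is applied.

A *run* is a sequence of steps. In a run from a well-typed process, each name occurs in at most one thread at a time.

The *τ-transitions* of πLL are the synchronisations, and the link steps in which ā occurs. Its *visible transitions* are the solo steps on free subjects, and the link steps between two free names. We count a pair of simultaneous visible actions as two transitions. Runs are more liberal than transition sequences, since they allow solo steps on any subject.

An environment can keep any server active forever by duplicating it. Termination says that this is the only source of infinite behaviour.

**Definition 2.1 (Termination).** A process is *terminating* if every infinite sequence of transitions from it contains infinitely many visible server duplications.

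In particular, neither a terminating process nor any of its derivatives has an infinite sequence of τ-transitions.

**Fact 2.2.** P ⊢ Γ₁ ∥ … ∥ Γₙ holds if and only if each thread of P can be typed by one environment so that:

- peers have dual types;
- the graph on threads with one edge for each pair of occurring peers is a forest of n trees;
- Γᵢ types the free names of the i-th tree.

Moreover, τ-transitions preserve typing.

The first statement follows by induction on the applications of Mix and Cut. The second is type preservation for πLL [Montesi and Peressotti 2021]. Its cases are the principal cut reductions. They are unaffected by Conv, because equal compound types have equal components.

**Cut elimination.** Transitions give the following procedure on P ⊢ Γ. At each stage, do one of three things.

- Take a τ-transition.
- If P is a link between free names, output Ax.
- Choose a prefixed thread with a free subject and output its typing rule as the last rule of a derivation of Γ. Fire the thread and continue on the premises. A server may be chosen only if the other types in Γ have the form ?A.

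In the last case, a server fires by a use, C and W also perform their acknowledgement, and ∀ receives a fresh variable. Both branches of & are pursued. For ⊗ the tree splits in two, and both parts are pursued. By Fact 2.2, the resulting processes have the types of the premises. This is reduction at the root by principal reductions and commuting conversions, in any order.

### 2.3 Tame Signatures

The *graph* of Σ has an edge T → U for every occurrence of U or U^⊥ in E_T. The edge is *negative* if the occurrence is U^⊥. It is *exponential* if the occurrence is in the scope of ! or ?.

**Definition 2.3 (Tameness).** Σ is *tame* if no closed walk in its graph has both an odd number of negative edges and at least one exponential edge.

Call a strongly connected component *linear* if it contains no exponential edge. Call it *positive* if one can choose a literal for each of its names so that, within the component, the right-hand sides of the chosen literals mention only chosen literals.

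**Lemma 2.4.** Σ is tame if and only if each component is linear or positive. This is decidable in linear time.

*Proof.* In a positive component, every closed walk has an even number of negative edges. Conversely, if all closed walks are even, choose literals according to the parity of a walk from a fixed root.

Suppose that a component has both an odd closed walk and an exponential edge. Take a closed walk through that edge and a vertex of the odd walk. Either it is odd, or it becomes odd when the odd walk is inserted. So Σ is not tame.

Components and parities are computed by graph search. ∎

**Example 2.5.** A peer can be given a polymorphic service, be introduced to another peer, or be stopped. A registry supplies peers on demand. Writing A ⊸ B for A^⊥ ⅋ B, we put

Peer := (∀X. !(X ⊸ X) ⊸ Peer) & (Peer ⊸ Peer) & 1,

Registry := !(Peer ⊗ Registry).

The component of Peer is linear but not positive. That of Registry is positive but not linear. The signature is tame. It stops being tame if Peer gains a branch Registry ⊸ Peer.

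We can now state the main result. Its proof occupies the next two sections.

**Theorem 2.6 (Characterisation).** For every signature Σ, the following are equivalent.

1. Σ is tame.
2. Every well-typed process is terminating.
3. Cut elimination terminates on every P ⊢ Γ, whatever choices it makes.

When these conditions hold, cut elimination returns a cut-free derivation of Γ.

**Remark 2.7.** It matters that equality of types is definitional. The equation T := !?T is tame. Identifying types with the same infinite unfolding would add the equation T = !T^⊥, which is not.

## 3 Blame Semantics

Throughout this section, fix a run from a well-typed process P.

### 3.1 Moves

A *move* is a synchronisation of the run together with one of its two threads. The other side of a move m is written m̄. We add an element ∗, read as "no move", which is its own other side.

The *representative* of a name at a later time is its image under the intervening link substitutions. Representatives of peers are peers.

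If the representative of a name is absent from the threads, then it stays absent. Indeed, firing introduces only fresh names. After a link step on a↔b, the name b occurs only if ā occurred before.

It follows that the representative of a name a is the subject of at most one move. We call this move the *fate* of a and write it ⌊a⌋. If there is no such move, ⌊a⌋ = ∗.

The *children* m₁ and m₂ of a move m are the fates of its continuation names. Missing children are ∗, and so are the children of ∗. Children other than ∗ occur strictly later than their parent. The children of m̄ are the other sides of the children of m.

**Lemma 3.1.**

1. The fates of peers are the two sides of one synchronisation, or are both ∗. The same holds for the two names of a released link.
2. The free names of P have fate ∗. So do the names of a thread that never takes a step.
3. If a thread with subject a fires with continuation names aᵢ, then ⌊aᵢ⌋ = ⌊a⌋ᵢ.

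*Proof.* For (2), the peers of the free names stay absent, and the representatives of the names of an idle thread stay in that thread.

For (1), a name can synchronise only with its peer. If a link a↔b takes its step, neither name has synchronised before, and their representatives are peers afterwards. Otherwise (2) applies.

For a synchronisation, (3) is the definition of children. After a solo step, a and the peers of the aᵢ are absent, so both sides are ∗. ∎

### 3.2 Types as Predicates

We use three values, ordered by − < 0 < +. Intuitively, + at an endpoint blames the partner for infinite activity, − blames the owner, and 0 blames nobody. Negation exchanges + and −.

For any family of values, finite or infinite:

- its ⊗ is − if some member is −, otherwise + if some member is +, and otherwise 0;
- its ⅋ is + if some member is +, otherwise − if some member is −, and otherwise 0.

These are the connectives of Sobociński's [1952] three-valued logic. They are dual, monotone, associative, commutative, and idempotent, with unit 0. Moreover,

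(V1) a ⊗ −a ≤ 0 ≤ a ⅋ −a,

(V2) (γ ⅋ a) ⊗ (δ ⅋ b) ≤ γ ⅋ δ ⅋ (a ⊗ b).

To check (V2), we may assume that γ, δ ≤ 0 and that the left side is at least 0. Then a, b ≥ 0. If one of them is +, the right side is +. Otherwise all four values are 0.

A *predicate* is a function ξ from moves and ∗ to values, with ξ(∗) = 0. Predicates form a complete lattice under the pointwise order. The dual of ξ is given by ξ^⊥(m) = −ξ(m̄).

For a move m, let R(m) be the least set of moves that contains m and, for each member that is not a use, contains its children other than ∗. Put R(∗) = ∅. Let U(m) be the set of uses in R(m). Let ι(m) be + if R(m) is infinite, and 0 otherwise.

**Definition 3.2 (Interpretation).** Let ρ assign predicates to type variables and type names. Their duals are interpreted by the dual predicates. For the other types, we put

- ⟦1⟧ρ(m) = ⟦⊥⟧ρ(m) = 0;
- ⟦A⊗B⟧ρ(m) = ⟦A⟧ρ(m₁) ⊗ ⟦B⟧ρ(m₂);
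- ⟦A⅋B⟧ρ(m) = ⟦A⟧ρ(m₁) ⅋ ⟦B⟧ρ(m₂);
- ⟦A₁⊕A₂⟧ρ(m) = ⟦A₁&A₂⟧ρ(m) = ⟦Aᵢ⟧ρ(m₁), where i = 2 if the synchronisation of m selects the second branch, and i = 1 otherwise;
- ⟦!A⟧ρ(m) = ι(m) ⊗ ⨂{ ⟦A⟧ρ(u₁) : u ∈ U(m) };
- ⟦?A⟧ρ(m) = −ι(m) ⅋ ⅋{ ⟦A⟧ρ(u₁) : u ∈ U(m) };
- ⟦∃X.A⟧ρ(m) and ⟦∀X.A⟧ρ(m) are the maximum and the minimum of ⟦A⟧ρ′(m₁), over all ρ′ that differ from ρ at most at X.

By induction on A, each ⟦A⟧ρ is a predicate and ⟦A^⊥⟧ρ = (⟦A⟧ρ)^⊥. Likewise, ⟦A{B/X}⟧ρ is the interpretation of A with X assigned ⟦B⟧ρ. We omit ρ when it is fixed.

The definition of R gives two identities.

(E1) If m is a use or ∗, then ⟦!A⟧(m) = ⟦?A⟧(m) = ⟦A⟧(m₁).

(E2) If m is not a use, then ⟦!A⟧(m) = ⟦!A⟧(m₁) ⊗ ⟦!A⟧(m₂) and ⟦?A⟧(m) = ⟦?A⟧(m₁) ⅋ ⟦?A⟧(m₂).

### 3.3 Solving the Equations

A *solution* of Σ over the run assigns predicates to type names so that ⟦T⟧ = ⟦E_T⟧ for all T. Under a solution, definitionally equal types have the same interpretation.

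**Example 3.3 (Divergence as Yablo's paradox).** Let T := !T^⊥ and define

M(x) = ?x[x₁,x₂].?x₁[y].y↔x₂ and Ω = (νsx)(!s(x′).M(x′) ∥ M(x)).

In each round, Ω duplicates its server, uses one copy, and hands it the other. Let tₙ be the value of T at the server's n-th duplication. A solution over this run must satisfy

tₙ = (+) ⊗ ⨂{ −tₖ : k > n }.

Thus tₙ = + exactly when no later tₖ is +. If some tₙ is +, then no later value is +, which makes tₙ₊₁ equal to +. If no value is +, then t₀ is +. So there is no solution.

The paradox needs negation, and it needs one value to depend on infinitely many others. Tameness keeps these two features apart.

**Lemma 3.4 (Solvability).** A tame signature has a solution over every run.

*Proof.* Treat the components in order of dependency, so that all names used outside the current component are already interpreted. We apply Lemma 2.4.

In a positive component, take the chosen literals as unknowns. Every clause of Definition 3.2 is monotone in the interpretations of the subformulas. The Knaster–Tarski theorem gives a solution.

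In a linear component, take the individual values ⟦T⟧(m) as unknowns. We claim that ⟦E_T⟧(m) depends on finitely many unknowns, all at moves strictly later than m.

Subformulas headed by an exponential contain no name of the component. Every other connective evaluates its subformulas at no more than two children. This includes the quantifiers: the predicate assigned to X varies, but the moves at which the unknowns are consulted do not. Since E_T is not a literal, at least one step to a child is taken. This proves the claim.

For any N, we can therefore satisfy all equations for the moves in the first N steps. Set the unknowns at later moves to 0, and compute backwards in time. Each equation defines a closed subset of the compact product space of assignments, and any finitely many of these sets intersect. Hence all of them intersect. ∎

### 3.4 Soundness

Fix a derivation of P ⊢ 𝒢. The run creates *instances* of its subderivations, each with an assignment of actual names to its free names.

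- The whole derivation has an instance at the start.
- An instance of Mix, Cut, or Conv immediately creates instances of its premises.
- An instance of a prefix rule is a thread. When its continuation is released, it creates an instance of the corresponding premise. For C and W, this happens after the acknowledgement.
- When the two copies of a server are released, they are new instances of the subderivation of that server.

Instances keep the types written in the original derivation. Types received at run time are not substituted into them.

The *weight* of an instance is + if threads descending from it take infinitely many steps, and 0 otherwise. Its *value* under ρ is the value of its concluding hyperenvironment, computed as follows. A name a:A has value ⟦A⟧ρ(⌊a⌋). An environment has the ⅋ of the values of its names. A hyperenvironment has the ⊗ of the values of its environments.

An instance is *sound* under ρ if its weight is at most its value.

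**Lemma 3.5 (Soundness).** Suppose that the run has only finitely many solo server duplications. Then every instance is sound under every ρ that solves Σ.

*Proof.* By induction on the subderivation, for all its instances and all such ρ.

*Structural rules.* For Mix₀, the weight and the value are 0. For Mix, both are the ⊗ of those of the premises. Conv changes neither.

For Ax, the weight is 0. The two names have opposite values by Lemma 3.1(1), so (V1) applies.

For Cut, the weight is unchanged and the two restricted names have opposite values a and −a. By (V2) and (V1),

(γ ⅋ a) ⊗ (δ ⅋ −a) ≤ γ ⅋ δ.

So the value of the premise is at most that of the conclusion.

*Prefixes other than servers.* Suppose first that the continuation is never released. The weight is 0, and all names other than the subject have fate ∗. The subject has fate ∗, or its fate is a duplication or disposal whose children are ∗. In either case the value is 0.

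Otherwise, the weight is that of the instance of the premise. By Lemma 3.1(3), the continuation names are evaluated at the children of the fate of the subject. We compare the values.

- For ⅋, 1, ⊥, ⊕, and &, they are equal by definition.
- For ?, they are equal by (E1).
- For C and W, they are equal by (E2), applied to the request and to its acknowledgement.
- For ⊗, the value of the premise is at most that of the conclusion, by (V2).
- For ∃, the same inequality holds because ⟦B⟧ρ is among the predicates over which the maximum ranges.
- For ∀, assign to X a predicate that attains the minimum. Since X is not free in Γ, the premise then has the value of the conclusion.

In every case the induction hypothesis gives soundness.

*Servers.* Let s be an instance with conclusion ?Γ, x:!A. Its *family* consists of s, its released copies, their released copies, and so on. For a member t, let γ(t) be the value of ?Γ and v(t) the value of its subject. There are three possibilities.

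(a) The member t is used. By (E1), it has the weight and value of its body. It is sound by the induction hypothesis.

(b) The member t releases copies t′ and t″. Its weight is the ⊗ of theirs. By (E2),

v(t) = v(t′) ⊗ v(t″) and γ(t) = γ(t′) ⅋ γ(t″).

By (V2), t is sound if t′ and t″ are.

(c) The member t never fires, is disposed of, or never completes its duplication. Only finitely many moves occur on its names and their continuations, and none is a use. Its weight and value are 0.

If the family is finite, these cases show that s is sound, working from the leaves of the family tree.

If the family is infinite, König's lemma gives an infinite chain of copies starting at s. Suppose that a server duplication on this chain, or the acknowledgement that completes it, were solo. Then all later subjects on the chain would have fate ∗, so all later duplications on it would be solo. This contradicts the hypothesis. Hence all these steps are synchronisations, and R(⌊x⌋) is infinite. It follows that v(s) ≠ 0.

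If v(s) = +, then s has value +. If v(s) = −, some use u in R(⌊x⌋) has ⟦A⟧(u₁) = −. The continuation names generated from x stay within the family until a use, so u is made by a member t. The body of t is sound, so γ(t) ⅋ (−) ≥ 0, which forces γ(t) = +. Applying (b) along the ancestors of t gives γ(s) = +. Again s has value +, and it is sound. ∎

**Theorem 3.6 (Termination).** Let Σ be tame and P well-typed. Every infinite run from P contains infinitely many solo server duplications.

*Proof.* Suppose that an infinite run contains only finitely many. Solve Σ over it by Lemma 3.4. The initial instance has weight +. Its names all have fate ∗, so its value is 0. This contradicts Lemma 3.5. ∎

This proves (1) ⇒ (2) in Theorem 2.6.

**Remark 3.7.** The proof uses neither confluence nor deadlock freedom. Theorem 3.6 therefore survives two common additions to the type system. One is Girard's mix rule, which turns 𝒢 ∥ Γ ∥ Δ into 𝒢 ∥ Γ, Δ. It is sound because γ ⊗ δ ≤ γ ⅋ δ. The other is a restriction joining two dual endpoints of the *same* environment, provided that no exponential, quantifier, or type variable is reachable from their types. The names reachable from such types can be interpreted by the constant predicate 0, and the new rule then preserves values.

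## 4 Metatheory

### 4.1 Divergence

We now construct a non-terminating process over any signature that is not tame. The offending cycle may pass next to uninhabited types. As Mendler's counterexamples use free variables, ours uses one free endpoint, of type O = ?∃X.X. We write o for this endpoint and for any of its duplicates. It lets us define

- ask(w:A).P = ?o[o,o′].?o′[w′].w′[A,w].P;
- drop(z:D).P = ask(w : D^⊥⊗⊥).w[u,v].(u↔z ∥ v().P);
- any_Γ, which drops each name of Γ and continues as ?o[w′].w′[1,w].w[].0.

In an environment containing o:O, ask discharges w:A and drop adds z:D. Both release P after finitely many visible transitions. Also, any_Γ ⊢ Γ, o:O.

A *path* from A to B is a sequence of steps, each passing to an immediate subformula or unfolding a literal. Its dual p^⊥ leads from A^⊥ to B^⊥.

Given a path p from A to B and P ⊢ Γ, o:O, y:B, we define a process

p⟨x,y⟩P ⊢ Γ, o:O, x:A.

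We require that the variables bound along p are not free in Γ. If p passes under !, we also require that all types in Γ have the form ?C. The definition nests the following one-step cases and their mirror images. An unfolding is an application of Conv.

| A | p⟨x,y⟩P |
|---|---|
| B⊗D | ?o[o,o′].x[y,z].(P ∥ any_{z:D}{o′/o}) |
| B⅋D | x(y,z).drop(z:D).P |
| B⊕D | x.in₁[y].P |
| B&D | x.case(y){P ; any_{Γ,y:D}} |
| ∃X.B | x[X,y].P |
| ∀X.B | x(X,y).P |
| !B | !x(y).P |
| ?B | ?x[y].P |

**Lemma 4.1.** If x and x′ are peers, then p⟨x,y⟩P and p^⊥⟨x′,y′⟩Q have transitions that release P and Q with y and y′ as peers, possibly alongside other threads. No server fires visibly.

*Proof.* By induction on p. For one step, the two prefixes on x and x′ synchronise and select the continuations P and Q. The only other transitions needed are the visible duplication of o and the transitions of drop. ∎

**Theorem 4.2 (Divergence).** If Σ is not tame, some Ω ⊢ o:O has an infinite sequence of transitions in which no server fires visibly.

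*Proof.* An offending closed walk gives a path from some T to T^⊥ that passes under an exponential. Consider the last exponential on this path. After dualising the path if necessary, it is a !. We thus have a literal L, a path p from L to some !B, and an exponential-free path q from B to L^⊥. Define

- serve(e,y).P = !e(f).q⟨f,y⟩P;
- call(e,y).P = ?e[f].q^⊥⟨f,y⟩P.

The first turns y:L^⊥ into e:!B in a context of ?-types. The second turns y:L into e:?B^⊥. It allows linear names in the context, because q is exponential-free. By Lemma 4.1, a serve and a call on peers release their continuations, connected through their names y. Now put

- relay(e′,e) = serve(e′,z).call(e,z′).?o[].z′↔z;
- M(x) = p^⊥⟨x,e⟩ ?e[e₁,e₂].call(e₁,y).p⟨y,e′⟩ relay(e′,e₂);
- S(e) = serve(e,x).M(x).

In the inner occurrence of p, and in the serve that follows it, choose fresh bound type variables. This is possible because L is closed, and it does not affect transitions. The context of that occurrence is e₂:?B^⊥, o:O, so both side conditions hold. Hence M(x) ⊢ x:L^⊥, o:O.

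A *chain* of length zero is a server S(e). A chain of length n+1 is a server relay(e′,e), its *head*, with e connected to a chain of length n. Two facts follow by induction on the length.

- A duplication request turns a chain into two chains of the same length. The head duplicates o visibly, duplicates the rest of the chain, and acknowledges.
- A process call(e,y).P connected to a chain releases P, with y connected to a new copy of M. For a relay, call the rest of the chain, dispose of o, and take the link step.

Consider a state in which M(x) is connected to p⟨x′,e⟩H, where H is the head of a chain of length n. By Lemma 4.1, M becomes connected to the chain. It duplicates the chain and calls the first copy. This connects a new M to p⟨y,e′⟩ relay(e′,e₂), where e₂ is connected to the second copy. We have reached a state of the same form, with a chain of length n+1.

It remains to start the iteration. We take

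Ω = ?o[o,o′].(νxx′)( M(x){o′/o} ∥ p⟨x′,e⟩S(e) ). ∎

This proves (2) ⇒ (1). Every transition in this sequence is also available to the cut elimination procedure, so it proves (3) ⇒ (1).

### 4.2 Relation with Linear Logic

**Lemma 4.3 (Progress).** If P ⊢ Γ has no τ-transition, then cut elimination can output a rule on a name of Γ.

*Proof.* The threads of P form a tree. If one of them is a link, both its names are free, so it is the whole tree and we output Ax.

Otherwise, let each thread whose subject is not free point to the holder of the peer. No two threads point to each other, since their subjects would be peers of dual types and would synchronise. Following the pointers from any thread therefore leads to a thread with a free subject. If one of these is not a server, choose it.

Suppose that they are all servers. A thread pointing to a server has a subject of type !A, so it is also a server. Hence all threads are servers. The !-typed end of each edge is then the subject of its thread. A tree of n threads has n−1 edges, so exactly one subject is free. All other free names have ?-types, and we may choose that server. ∎

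*End of the proof of Theorem 2.6.* Let Σ be tame. The steps of cut elimination form a finitely branching tree. An infinite branch would give an infinite run without solo server duplications, contradicting Theorem 3.6. So the procedure terminates. By Lemma 4.3, it stops only when the cut-free derivation is complete. ∎

**Corollary 4.4 (Consistency and readiness).** Let Σ be tame. No process is typed by the empty environment. If P ⊢ Γ₁ ∥ … ∥ Γₙ, then every maximal sequence of τ-transitions ends in a process that has a visible transition on a name of each Γᵢ.

*Proof.* Apply Theorem 3.6, then Fact 2.2, and then Lemma 4.3 to each tree. ∎

### 4.3 Strong Normalisation

Write P ⇝ Q if Q results from a τ-transition of a subterm of P. The subterm may occur under prefixes, including inside servers.

**Theorem 4.5.** Over a tame signature, no well-typed process has an infinite ⇝-sequence.

*Proof.* Call a process *divergent* if it has such a sequence. We claim that a well-typed divergent P has a thread with a divergent continuation, or a τ-transition to a divergent process.

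Suppose that no continuation diverges. An infinite sequence from P then has a first step at top level. The earlier steps change neither the top-level prefixes and links nor the free names of any thread. That step can therefore be taken first. The earlier steps are then replayed in the zero, one, or two copies of each continuation. This proves the claim.

Iterating the claim yields an infinite run. In the first case, we release the divergent continuation by solo steps and never schedule the other threads again. A server is entered by a use. The run thus has no solo server duplication, contradicting Theorem 3.6. ∎

## 5 Recursive Processes

Over a tame signature, a process cannot produce an infinite stream by self-application. Such behaviour can instead come from recursive process definitions, which unfold to infinite derivations. We admit all infinite derivations, regular or not, that satisfy a trace condition in the style of Baelde et al. [2016].

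For each positive component, list its chosen literals as L₁, …, Lₙ and mark each one μ or ν. We call this list a *block*. The list of their duals, with the opposite marks, is also a block. In infinite derivations, Conv is restricted to *unfolding*: from P ⊢ Γ, x:E_L infer P ⊢ Γ, x:L.

A *trace* follows a name along a branch, away from the root. When the name is the subject of a prefix, the trace proceeds to one of the continuation names.

**Definition 5.1 (Validity).** A trace is *progressing* if it has infinitely many unfoldings and the following conditions hold.

- From some point on, the unfolded literals belong to one block. Each comes from an occurrence in the right-hand side produced by the previous unfolding, rather than from a witness of ∃.
- The first literal of the block that is unfolded infinitely often is marked ν.

A derivation is *valid* if each infinite branch has a suffix that carries a progressing trace.

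Right-hand sides are not literals, so every infinite branch of a valid derivation contains infinitely many prefixes. By König's lemma, releasing a process still yields finitely many threads. Runs are defined as before.

**Theorem 5.2 (Productivity).** Let Σ be tame and let P have a valid derivation. Every infinite run from P has infinitely many solo steps. In particular, no derivative of P has an infinite sequence of τ-transitions, and Corollary 4.4 holds for valid derivations.

*Proof.* Suppose that an infinite run has finitely many solo steps. Solve Σ over it as in Lemma 3.4. For each positive component, choose the nested least and greatest fixed point specified by its block, with L₁ outermost. By duality, this also gives the nested fixed point of the dual block.

We use ordinal signatures [Streett and Emerson 1989]. Let κ be an ordinal by which all fixed-point iterations on predicates stabilise. For a block and a vector α of n ordinals at most κ, define predicates L₁^α, …, Lₙ^α in order.

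Let F(ξ) be the interpretation of the right-hand side of Lᵢ when each earlier Lⱼ denotes Lⱼ^α, the literal Lᵢ denotes ξ, and the later literals take their nested solution.

- If Lᵢ is marked μ, let Lᵢ^α be the least fixed point of F.
- If Lᵢ is marked ν, let Lᵢ^α be F_{αᵢ}, where F_γ = inf{ F(F_δ) : δ < γ }.

By monotonicity, Lᵢ^α ≥ ⟦Lᵢ⟧. Equality holds for the *exact* vector (κ, …, κ). Infima of nonempty sets of values are attained, so we also have the following.

(†) If m is a move and Lᵢ^α(m) ≠ +, then Lᵢ^α(m) is the value at m of the right-hand side of Lᵢ, with the literals of the block interpreted at some vector β. This β agrees with α before position i. It has βᵢ < αᵢ if Lᵢ is marked ν, and βᵢ = αᵢ otherwise.

We now build a branch of unsound instances, annotating each occurrence of a block literal with a vector. The initial instance, with exact annotations, is unsound because it has weight + and value 0.

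Given an unsound instance, annotate its premises as follows. Subformulas inherit their annotations. Cut formulas and witnesses of ∃ are exact. When a block literal is unfolded at a move, use (†) and leave the literals outside its block exact. This is allowed, because an unsound instance with one environment has no name of value +. For any other unfolding, use exact annotations. In both cases the unfolding preserves the value.

The cases of Lemma 3.5, read contrapositively, now give an unsound instance of a premise, possibly after changing ρ at an eigenvariable. They apply to annotated types because they treat the interpretations of subformulas as arbitrary predicates. Axioms remain sound, since annotations can only increase values. We therefore obtain an infinite branch.

Take a progressing trace on this branch. After each unfolding, the traced name is the subject of a later step, since the trace unfolds again. Only finitely many of these steps are solo. Eventually, then, all unfoldings on the trace take place at moves and follow (†).

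Let i be the least index unfolded infinitely often, so that Lᵢ is marked ν. From some point on, the i-th coordinate of the annotation never increases, and it decreases at each unfolding of Lᵢ. This is an infinite descending sequence of ordinals, a contradiction.

Finally, Fact 2.2 and Lemma 4.3 do not depend on finiteness of the derivations of threads. Corollary 4.4 follows as before. ∎

## 6 Related work

The calculus is that of Montesi and Peressotti [2021], and Example 3.3 simplifies their divergent process. The closest result to Theorem 2.6 is Mendler's [1991] characterisation for System F. Under Girard's translation, every argument type lies under an exponential, so tameness specialises to Mendler's positivity condition. Theorem 4.2 adapts his idea of transporting self-application along a negative cycle.

Normalisation of second-order linear logic is due to Girard [1987], with the proof of strong normalisation completed by Pagani and Tortora de Falco [2010]. Those results concern proof nets, whose reduction is more liberal than our ⇝. Baelde [2012] and Ehrhard and Jafarrahmani [2021] treat positive fixed points. For sessions, termination or non-divergence has been proved with polymorphism [Caires et al. 2013], positive recursion [Toninho et al. 2014; Lindley and Morris 2016], and shared state [Rocha and Caires 2023].

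Arbitrary recursive definitions are known to be safe without contraction [Grishin 1982; Girard 1992; Schroeder-Heister 1992], and with the weakened exponentials of light logics [Girard 1998]. Schroeder-Heister identifies the absence of contraction and the absence of implication in definitions as separate sufficient conditions. Theorem 2.6 shows that the analogous choice can be made independently for each component, with full exponentials elsewhere, and that no further signature is safe. We know of no earlier characterisation for linear logic.

Assigning responsibility for infinite interaction is an idea from game semantics [Blass 1992; Abramsky and Jagadeesan 1994; Coquand 1995]. Abramsky [1997] quantifies over winning conditions to interpret polymorphism, much as Girard quantifies over candidates. Our predicates are defined only on the events of one run. They need not treat equal behaviours uniformly, and this freedom makes negative equations solvable. The compactness argument in Lemma 3.4 is the one that excludes paradoxes on acyclic reference graphs of finite out-degree [Rabern et al. 2013].

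Cut elimination for non-wellfounded linear proofs has been established by Baelde et al. [2016], with exponentials by Bauer and Saurin [2026] among others, and through reducibility by Curzi and Leigh [2026]. These results concern propositional logics with positive fixed points. Theorem 5.2 adds second-order quantifiers and negative recursive types. It establishes productivity, but it does not address the validity of the limiting cut-free derivation.

## 7 Conclusions

Recursive types break the termination of Proofs as Processes exactly when negation and an exponential occur on the same cycle. For every other signature, second-order πLL retains termination, readiness, consistency, and cut elimination, and it supports productive recursive processes.

The proof reduces termination to the solvability of equations over one run. We have not treated primitives for code mobility, or recursive type operators whose arguments change under unfolding. An exact criterion for the latter would extend the characterisation to nested session types.
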